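\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Conformal symmetries of expanding perfect fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We show that a relativistic perfect fluid whose velocity is parallel to a conformal vector field is irrotational and conformally flat wherever it expands. No equation of state is assumed. This answers a question of C.A.~Clarkson and R.K.~Barrett, and completes the classification of expanding perfect fluids with isotropic radiation. We also find all expanding barotropic perfect fluids with a proper inheriting conformal vector field, which settles for these fluids a conjecture of A.A.~Coley and B.O.J.~Tupper.}
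\end{quote}

\section*{Introduction}

A cosmological model is said to admit \emph{isotropic radiation} if it can carry a freely propagating radiation field which looks isotropic to every observer moving with the matter. By the work of J.~Ehlers, P.~Geren and R.K.~Sachs \cite{EGS} (see also \cite{FMP}), this happens precisely when the velocity $u$ of the matter is locally parallel to a conformal vector field. The same condition characterises the models without cosmic parallax \cite{HP}. Throughout, the matter is a perfect fluid whose density $\mu$ and pressure $p$ satisfy $\mu+p\neq0$. See \cite{Exact} for background.

The Ehlers--Geren--Sachs theorem says that expanding dust with isotropic radiation is of Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) type. A.A.~Coley \cite{Col} extended this to fluids with a barotropic equation of state $p=p(\mu)$. Without such assumptions, two types of perfect fluid with isotropic radiation are known.

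{\bf Type 1}. Stationary fluids in rigid motion: $u$ is parallel to a Killing vector field.

{\bf Type 2}. The Stephani models of \cite{CB}:
$$g=(T+f)^{-2}(-dt^2+h)\,,\qquad u=(T+f)\,\partial_t\,.$$
Here $T=T(t)$, $h$ is a Riemannian metric of constant curvature on a three-manifold, and $f$ is a function on that manifold whose Hessian is a multiple of $h$.

C.A.~Clarkson and R.K.~Barrett \cite{CB} proved that an expanding \emph{irrotational} perfect fluid with isotropic radiation is of type 2. Referring to \cite{Col}, they asked whether rotation can be excluded, so that their list is complete \cite[\S4]{CB}. Rotation is known to be excluded if the flow is geodesic, or if the matter has a separately conserved barotropic component other than radiation \cite{CCOSB}. In general its absence has remained a hypothesis (see, for example, \cite{MFS}). The flows in question are shear-free, and B.A.~Bassett \cite{Bas} has recently announced a proof that shear-free \emph{barotropic} fluids cannot both expand and rotate. That result does not decide the question, whose barotropic case is already in \cite{Col}.

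We prove (Theorem \ref{thm:main}) that every expanding perfect fluid with isotropic radiation is locally of type 2, with no assumption on the vorticity or the equation of state.

A conformal vector field parallel to $u$ is a particular \emph{inheriting} conformal vector field, that is, one which maps flow lines to flow lines. Coley and B.O.J.~Tupper \cite{CT1} proved that FLRW models are the only perfect fluids with geodesic irrotational flow which have a proper (non-homothetic) inheriting conformal vector field. They conjectured that a result of this form holds for more general flows, and proposed finding all such spacetimes. Classifications have been obtained under assumptions of symmetry \cite{CT2}, \cite{CC} (see also \cite{CCS}, \cite{MW}). We solve this problem for expanding barotropic fluids, with no assumption of symmetry (Theorem \ref{thm:baro}). The only solutions besides FLRW models are warped products over three-dimensional stiff fluids; for these, $\mu-p$ is a non-zero constant. We do not classify proper inheriting conformal vector fields on fluids which do not expand, or on non-barotropic fluids with shear.

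In Section 1 we derive a linear equation for conformally related fluids and its integrability conditions. Section 2 deals with isotropic radiation, and Section 3 with barotropic fluids. A fact about plane curves, used in Section 3, is proved in the Appendix.

\section{Conformally related perfect fluids}

All objects are smooth. Let $(M,g)$ be a connected four-dimensional Lorentzian manifold of signature $(-+++)$, and let $u$ be a unit timelike vector field. Vectors in $\Hor=u^{\perp}$ are called \emph{horizontal}, and the letters $X,Y,Z$ always denote horizontal vectors. We also write $\Hor$ for the orthogonal projection onto $\Hor$. For a function $\psi$ put $\dot\psi=u(\psi)$ and $D\psi=\Hor(\grad\psi)$. Bilinear forms on $\Hor$ are identified with endomorphisms by $B(X,Y)=g(X,BY)$. The acceleration is $a=\nabla_uu$, and
$$K(X,Y)=g(\nabla_Xu,Y)=\tfrac13\Theta\,g(X,Y)+\sigma(X,Y)+\omega(X,Y)$$
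defines the expansion $\Theta$, the shear $\sigma$ (symmetric and trace-free) and the vorticity $\omega$ (skew-symmetric).

Our curvature convention is $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$. The Weyl tensor $W$ and the Schouten tensor $P$ satisfy
\begin{equation}\label{e:RW}
\begin{split}
R(A,B)C=W(A,B)C&+P(B,C)A-P(A,C)B\\
&+g(B,C)PA-g(A,C)PB\,.
\end{split}
\end{equation}

\begin{defn}
We call $(M,g,u)$ a \emph{perfect fluid} if there are functions $\mu$ and $p$ such that $m=\mu+p$ is nowhere zero and
\begin{equation}\label{e:Ric}
\Ric=m\,u^\flat\otimes u^\flat+\tfrac12(\mu-p)\,g\,.
\end{equation}
It is \emph{expanding} if $\Theta$ is nowhere zero (of either sign), and \emph{barotropic} if $p$ is a smooth function of $\mu$.
\end{defn}

Equation \eqref{e:Ric} is Einstein's equation, with any cosmological constant absorbed into $\mu$ and $p$. It gives $P=\frac16\mu\,g+\frac12m\,u^\flat\otimes u^\flat$, and the contracted Bianchi identity reads
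\begin{equation}\label{e:cons}
\dot\mu=-m\,\Theta\,,\qquad Dp=-m\,a\,.
\end{equation}

For a field of endomorphisms $S$, write $d^\nabla S(A,B)=(\nabla_AS)B-(\nabla_BS)A$. If $S=\alpha\Id+\beta\,u^\flat\otimes u$, direct differentiation gives
\begin{equation}\label{e:dS}
\begin{split}
\Hor\,d^\nabla S(X,Y)&=X(\alpha)Y-Y(\alpha)X\,,\\
\Hor\,d^\nabla S(u,X)&=\dot\alpha X+\beta\,\nabla_Xu\,.
\end{split}
\end{equation}
The next proposition is classical (see \cite{Exact}).

\begin{prop}\label{prop:flat}
Let $(M,g,u)$ be a perfect fluid.

{\rm (i)} If $\sigma=\omega=0$, then $D\Theta=0$.

{\rm (ii)} If $W=0$, then $\sigma=\omega=0$. If the fluid is also barotropic, it is locally FLRW.
\end{prop}
\begin{proof}
In (i), $\Hor$ is integrable and $3R(X,Y)u=X(\Theta)Y-Y(\Theta)X$. Hence $0=\Ric(Y,u)=-\frac23Y(\Theta)$.

In (ii), the Bianchi identity gives $d^\nabla P=0$. By \eqref{e:dS}, since $m\neq0$, we get $\sigma=\omega=0$ and $D\mu=0$. If the fluid is barotropic, then $a=0$ by \eqref{e:cons}. Together with (i), this shows that locally $g=-d\tau^2+b(\tau)^2h$ with $u=\partial_\tau$. As $W=0$, the metric $h$ has constant curvature.
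\end{proof}

\begin{defn}
A function $\psi$ is \emph{admissible} if, for some functions $\alpha$ and $\beta$,
\begin{equation}\label{e:adm}
\nabla d\psi=\alpha\,g+\beta\,u^\flat\otimes u^\flat\,.
\end{equation}
\end{defn}

The admissible functions on an open set form a vector space which contains the constants, and $\alpha$, $\beta$ depend linearly on $\psi$. For $\psi>0$, the Ricci tensor of $\psi^{-2}g$ is
\begin{equation}\label{e:conf}
\Ric+2\psi^{-1}\nabla d\psi+\bigl(\psi^{-1}\Box\psi-3\psi^{-2}g(d\psi,d\psi)\bigr)g\,.
\end{equation}
So, if $(g,u)$ satisfies an equation of the form \eqref{e:Ric}, then $(\psi^{-2}g,\psi u)$ does so if and only if $\psi$ is admissible. In that case $m$ is replaced by $\psi(m\psi+2\beta)$.

\begin{defn}
Let $\xi$ be a conformal vector field, $\Lie_\xi g=2\phi\,g$. We call $\phi$ the \emph{factor} of $\xi$. The field is \emph{proper} if $d\phi\neq0$ on a dense set, and \emph{inheriting} \cite{CT1} if $[\xi,u]$ is parallel to $u$. In the latter case $[\xi,u]=-\phi u$.
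\end{defn}

\begin{prop}\label{prop:flow}
Let $\xi$ be an inheriting conformal vector field on a perfect fluid, with factor $\phi$ and local flow $\Phi_s$. Define $\psi_s>0$ by $\Phi_s^*g=\psi_s^{-2}g$. Then $\phi$ and all the $\psi_s$ are admissible, and
\begin{gather}
\psi_0=1\,,\qquad\partial_s\psi_s=\xi(\psi_s)-\phi\,\psi_s\,,\label{e:flow}\\
m\circ\Phi_s=\psi_s(m\psi_s+2\beta_s)\,,\label{e:ms}
\end{gather}
where $\beta_s$ is the coefficient $\beta$ of $\psi_s$.
\end{prop}
\begin{proof}
The pull-back of $(g,u)$ by $\Phi_s$ is the perfect fluid $(\psi_s^{-2}g,\psi_su)$. Hence $\psi_s$ is admissible and \eqref{e:ms} holds. Equation \eqref{e:flow} follows from $\partial_s\Phi_s^*g=\Lie_\xi\Phi_s^*g$. Finally $\phi=-\partial_s\psi_s|_{s=0}$, so $\phi$ is admissible.
\end{proof}

We now derive consequences of \eqref{e:adm}. For an admissible $\psi$ we write $v=D\psi$ and $q=g(d\psi,d\psi)$. Thus $\grad\psi=-\dot\psi u+v$ and $q=|v|^2-\dot\psi^2$. Immediately from \eqref{e:adm},
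\begin{gather}
dq=2\alpha\,d\psi+2\beta\dot\psi\,u^\flat\,,\label{e:dq}\\
D\dot\psi=Kv\,,\label{e:Ddot}\\
X(Y\psi)=\alpha\,g(X,Y)+\dot\psi\,K(X,Y)+g(\nabla_XY,v)\,.\label{e:XY}
\end{gather}
Also, $S=\nabla\grad\psi$ has the form considered in \eqref{e:dS}, and
\begin{equation}\label{e:RS}
d^\nabla S(A,B)=R(A,B)\grad\psi\,.
\end{equation}

\begin{lem}\label{lem:special}
Let $\psi$ be an admissible function without critical points on a perfect fluid.

{\rm (i)} If $\beta$ vanishes identically, then $\dot\psi\,v=0$.

{\rm (ii)} If $\dot\psi$ vanishes identically, then $\beta\,\Theta=0$.
\end{lem}
\begin{proof}
In both cases \eqref{e:dq} gives $d\alpha\wedge d\psi=0$.

In (i), \eqref{e:RS} gives $\Ric(\grad\psi,\cdot)=-3\,d\alpha$. By \eqref{e:Ric}, it follows that $m\dot\psi\,u^\flat\wedge d\psi=0$.

In (ii), we have $\dot\alpha=0$, and $\Ric(u,\grad\psi)=0$ by \eqref{e:Ric}. The trace of the second formula in \eqref{e:dS} gives $\Ric(u,\grad\psi)=-3\dot\alpha-\beta\Theta$.
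\end{proof}

Choose a local orientation of $\Hor$, and write $J_XY=X\times Y$. The electric and magnetic parts of $W$ are the symmetric trace-free tensors $E$ and $H$ on $\Hor$ for which
\begin{equation}\label{e:EH}
\begin{gathered}
W(X,u,u,Y)=E(X,Y)\,,\qquad W(X,Y,u,Z)=H(X\times Y,Z)\,,\\
W(X,Y,Z,Z')=E(X\times Y,Z\times Z')\,.
\end{gathered}
\end{equation}
Here $W(A,B,C,C')=g(W(A,B)C,C')$. Put $Q=E+iH$; it vanishes exactly where $W$ does.

Integrability conditions of the following kind go back to H.W.~Brinkmann \cite{Bri}. N.~Van den Bergh \cite{VdB1}, \cite{VdB2} applied them to perfect fluids conformal to a vacuum metric, including shear-free ones.

\begin{lem}\label{lem:Weyl}
An admissible function on a perfect fluid satisfies
\begin{gather}
\dot\psi E+HJ_v=\beta(\sigma+\omega)\,,\label{e:W1}\\
2\dot\psi\,Q+i\,[J_v,Q]=2\beta\sigma\,,\label{e:W2}\\
v\times Hv=2\beta\,\omega v\,.\label{e:W3}
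\end{gather}
\end{lem}
\begin{proof}
By \eqref{e:RW}, \eqref{e:dS} and \eqref{e:RS}, the form $W(u,X,\grad\psi,Y)$ equals $\beta K(X,Y)$ plus a multiple of $g(X,Y)$. It is trace-free, so it equals $\beta(\sigma+\omega)(X,Y)$. By \eqref{e:EH} it also equals $\dot\psi E(X,Y)+H(X,v\times Y)$. This proves \eqref{e:W1}.

In the same way, $\Hor\,W(X,Y)\grad\psi=g(X,Z_0)Y-g(Y,Z_0)X$, where $Z_0=D\alpha+\frac13\mu v$. Taking the product with $Z$ gives
$$E(X\times Y,v\times Z)-\dot\psi H(X\times Y,Z)=g(X\times Y,Z_0\times Z)\,.$$
Thus $EJ_v-\dot\psi H$ is skew-symmetric, that is, $2\dot\psi H=[E,J_v]$. This is the imaginary part of \eqref{e:W2}. The real part is twice the symmetric part of \eqref{e:W1}. The skew-symmetric part of \eqref{e:W1} gives $HJ_v+J_vH=2\beta\omega$, and applying this to $v$ gives \eqref{e:W3}.
\end{proof}

\section{Perfect fluids with isotropic radiation}

We begin with some linear algebra. Let $(e_1,e_2,e)$ be a positive orthonormal basis of $\Hor_x$ and put $n=e_1+ie_2$, so that $iJ_en=n$. On complex symmetric trace-free tensors, the operator $i[J_e,\cdot\,]$ has the simple eigenvalues $2,1,0,-1,-2$, with respective eigenvectors
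$$n\otimes n\,,\quad n\odot e\,,\quad 3\,e\otimes e-\Id\,,\quad\bar n\odot e\,,\quad\bar n\otimes\bar n\,.$$
We call these eigenvalues \emph{weights} with respect to $e$. Complex conjugation reverses the weight.

\begin{lem}\label{lem:weight}
Let $\psi$ be an admissible function on a perfect fluid. Suppose that $W\neq0$, $d\psi\neq0$ and $\beta\sigma=0$ at a point $x$. Then, at $x$, we have $v\neq0$, the tensor $Q$ has a pure weight $j$ with respect to $v/|v|$, and $2\dot\psi=-j|v|$. If $j=\pm1$, then $\beta\,\omega v\neq0$.
\end{lem}
\begin{proof}
By \eqref{e:W2}, $i[J_v,Q]=-2\dot\psi\,Q$, which gives the first three assertions. Put $e=v/|v|$. If $j=\pm1$, then $Qe$ is a non-zero complex multiple of $n$ or $\bar n$. Its imaginary part $He$ is therefore non-zero and orthogonal to $e$. Now apply \eqref{e:W3}.
\end{proof}

\begin{prop}\label{prop:shearfree}
On an expanding shear-free perfect fluid, every admissible function is locally constant on the set where $W\neq0$.
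\end{prop}
\begin{proof}
Suppose that $W$ and $d\psi$ are nowhere zero on a connected open set. The integer $j=-2\dot\psi/|v|$ of Lemma \ref{lem:weight} is constant there, by continuity.

If $j=0$, then $\dot\psi=0$, and \eqref{e:Ddot} gives $0=K(v,v)=\frac13\Theta|v|^2$. This is impossible.

If $j=\pm1$, then $q=3\dot\psi^2$ and $\dot\psi\neq0$. By \eqref{e:dq} and \eqref{e:Ddot},
$$\dot\psi\,(\Theta v+3\,\omega v)=\alpha v\,.$$
As $\omega v$ is orthogonal to $v$, we get $\omega v=0$. This contradicts Lemma \ref{lem:weight}.

If $j=\pm2$, then $q=0$ and $\dot\psi\,v\neq0$. Equation \eqref{e:dq} gives $\alpha=\beta=0$, which contradicts Lemma \ref{lem:special}\,(i).
\end{proof}

We can now give the classification.

\begin{thm}\label{thm:main}
Let $(M,g,u)$ be a perfect fluid such that $u$ is locally parallel to a nowhere zero conformal vector field. Then
$$\Theta\,\omega=0\qquad\text{and}\qquad\Theta\,W=0\,.$$
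Moreover,

{\rm (i)} the fluid is locally of type 1 on any open set on which $\Theta=0$;

{\rm (ii)} the fluid is of type 2 near any point at which $\Theta\neq0$.
\end{thm}

When the conformal vector field is complete, the alternative is global.

\begin{cor}\label{cor:global}
Let $(M,g,u)$ be a perfect fluid such that $u$ is parallel to a complete nowhere zero conformal vector field $\xi$. Then \emph{either} $\xi$ is a Killing vector field, \emph{or} the fluid is irrotational and conformally flat on all of $M$.
\end{cor}

\begin{rem}
1) A mixture of comoving perfect fluids is again of the form \eqref{e:Ric}, whatever the interactions between its components. So the theorem applies when the radiation itself contributes to the gravitational field.

2) The condition $m\neq0$ is needed. In Minkowski space, the sum of the dilation field and a spatial rotation is timelike, expanding and rotating near the positive time axis.

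3) Propositions \ref{prop:flow}, \ref{prop:shearfree} and \ref{prop:flat} also show that an expanding shear-free perfect fluid with \emph{any} proper inheriting conformal vector field is conformally flat and irrotational.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Locally, let $\xi=Nu$, $N>0$, be conformal with factor $\phi$. It is inheriting, and the components of $\Lie_\xi g=2\phi g$ are
\begin{equation}\label{e:CK}
\sigma=0\,,\qquad a=D\log N\,,\qquad\phi=\dot N=\tfrac13N\Theta\,.
\end{equation}
This proves (i).

Suppose that $\Theta$ and $W$ are nowhere zero on some connected open set, and work on that set. By Propositions \ref{prop:flow} and \ref{prop:shearfree}, $\phi$ is constant, and it is non-zero by \eqref{e:CK}. Thus $\xi$ is homothetic, so it preserves the Einstein tensor $G$. Since $\mu=G(u,u)$, we get $\xi(\mu)=-2\phi\mu$. On the other hand, $\xi(\mu)=-3\phi m$ by \eqref{e:cons} and \eqref{e:CK}. Hence
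$$m=\tfrac23\mu\neq0\,,\qquad p=-\tfrac13\mu\,.$$
The second equation of \eqref{e:cons} now reads $D\mu=2\mu\,D\log N$. Therefore
$$D(\mu N^{-2})=0\,,\qquad\xi(\mu N^{-2})=-4\phi\,\mu N^{-2}\neq0\,.$$
So $\Hor$ is tangent to the level hypersurfaces of $\mu N^{-2}$, and $\omega=0$.

Proposition \ref{prop:flat}\,(i) gives $D\Theta=0$. As $N=3\phi/\Theta$, we get $DN=0$ and $a=0$. It follows that $\nabla\xi=\phi\Id$. The function $g(\xi,\xi)$ then has gradient $2\phi\xi\neq0$ and Hessian $2\phi^2g$, so it is admissible and not locally constant. This contradicts Proposition \ref{prop:shearfree}.

We have shown that $W=0$ on the open set where $\Theta\neq0$. By Proposition \ref{prop:flat}\,(ii), $\omega=0$ there too.

It remains to find the metric on this set. By \eqref{e:CK}, $\xi$ is a unit Killing vector field for $\hat g=N^{-2}g$. Its orthogonal complement is integrable, so it is parallel. Thus, locally, $\hat g=-dt^2+h$ and $\xi=\partial_t$. As $\hat g$ is conformally flat, $h$ has constant curvature. In particular, the Ricci tensor of $\hat g$ is a combination of $\hat g$ and $dt^2$. By \eqref{e:conf} applied to $\hat g$, so is the $\hat g$-Hessian of $1/N$. The mixed components of this condition give $1/N=T(t)+f$, with $f$ independent of $t$. The horizontal components say that the Hessian of $f$ is a multiple of $h$. This proves (ii).
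\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $\alpha$ be the coefficient in \eqref{e:adm} of the factor $\phi$. By \eqref{e:adm}, \eqref{e:dS} and \eqref{e:RS},
$$\nabla_X\grad\phi=\alpha X\,,\qquad 2X(\alpha)=\sum_ig\bigl(R(X,X_i)\grad\phi,X_i\bigr)\,,$$
where $\{X_i\}$ is an orthonormal basis of $\Hor$. So $(\phi,\grad\phi,\alpha)$ satisfies a homogeneous linear differential equation along each horizontal curve.

Let $C$ be the union of those orbits of $\xi$ on which this triple vanishes identically. It is closed. The flow of $\xi$ preserves $\Hor$, so a horizontal curve which meets $C$ lies in $C$. The orbits through the horizontal curves issuing from a point cover a neighbourhood of it, so $C$ is also open.

If $C=M$, then $\xi$ is Killing. If $C$ is empty, then $\phi$ vanishes identically on no non-empty invariant open set. Hence the union of the orbits which meet $\{\phi\neq0\}=\{\Theta\neq0\}$ is dense. The flow preserves the conditions $W=0$ and $\omega=0$, so Theorem \ref{thm:main} gives the result.
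\end{proof}

\section{Inheriting conformal vector fields on barotropic fluids}

We now allow the conformal vector field to point in any direction, and assume instead an equation of state. The fluid may have shear and vorticity.

\begin{thm}\label{thm:baro}
Let $(M,g,u)$ be an expanding barotropic perfect fluid with a proper inheriting conformal vector field $\xi$. Then each point of a dense open subset of $M$ has a neighbourhood on which one of the following holds.

{\rm (i)} The fluid is FLRW.

{\rm (ii)} There are constants $k$ and $\kappa\neq0$ such that $p=\mu-6\kappa$ and
$$g=dr^2+\rho(r)^2\gamma\,,\qquad u=\rho^{-1}V\,,\qquad\rho''=-\kappa\rho\,,\qquad\rho'^2+\kappa\rho^2=k\,.$$
Here $\gamma$ is a Lorentzian metric on a three-manifold, $V$ is a unit timelike vector field on that manifold, and
\begin{equation}\label{e:stiff}
\Ric^\gamma=2k\,\gamma+m_0\,V^\flat\otimes V^\flat
\end{equation}
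with $m_0$ nowhere zero. Moreover, $\xi$ is the sum of a Killing vector field and a non-zero constant multiple of $\rho\,\partial_r$.
\end{thm}

An expanding fluid has $\dot\mu\neq0$, so case (ii) determines the equation of state on an interval. With Proposition \ref{prop:flat}, this gives the following.

\begin{cor}
In Theorem \ref{thm:baro}, suppose that there is no interval on which $p(\mu)-\mu$ is a non-zero constant. Then the fluid is locally FLRW. In particular, this holds if $p=w\mu$ for a constant $w\neq-1$. \qed
\end{cor}

\begin{rem}
All the metrics in (ii) occur. By \eqref{e:warp} below, they are perfect fluids with $m=m_0\rho^{-2}$ and $\Theta=\rho^{-1}\Div_\gamma V$. The field $\rho\,\partial_r$ is conformal, inheriting and proper, with factor $\rho'$. Since $K(\partial_r,\partial_r)=0$, these fluids have shear wherever they expand, so they are not FLRW.

Equation \eqref{e:stiff} is Einstein's equation for a three-dimensional stiff fluid with a cosmological constant. An explicit example is
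$$g=dr^2+e^{2r}\bigl(-dt^2+t\,(dx^2+dy^2)\bigr)\,,\qquad t>0\,,$$
for which $k=0$, $\kappa=-1$ and $m_0=1/(2t^2)$. Symmetric members of the family, such as the Gutman--Bespal'ko solution, are well known (see \cite{Exact}).
\end{rem}

The proof uses two lemmas, in which we keep the hypotheses of Theorem \ref{thm:baro} and the notation of Proposition \ref{prop:flow}. A horizontal vector field $X$ is \emph{basic} if $[u,X]$ is parallel to $u$. Every horizontal vector extends locally to a basic field. If $X$ is basic and $\dot f=0$, then $uXf=0$. We use this to remove terms which are constant along the flow, as R.~Pantilie and J.C.~Wood do for one-dimensional foliations on Einstein manifolds \cite{PW}.

For $\psi$ admissible and $X$ basic, put $\chi=\psi+2\beta/m$ and
$$F_X(\psi)=\psi^2\bigl(\chi\,uX\chi-\dot\chi\,X\chi\bigr)-3\chi^2\bigl(\psi\,uX\psi-\dot\psi\,X\psi\bigr)\,.$$
At each point $x$ this is a homogeneous quartic polynomial in $\psi$, which we extend to complex admissible functions. Note that
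\begin{equation}\label{e:zero}
F_X(\psi)=12\,m^{-2}\beta^2\,\dot\psi\,X\psi\qquad\text{at the zeros of }\psi\,.
\end{equation}

\begin{lem}\label{lem:quartic}
We have $F_X(\psi_s)=0$ for all $s$ and all basic $X$.
\end{lem}
\begin{proof}
Choose functions $\nu$ and $\eta$ of $\mu$ with
$$d\nu=d\mu/m\,,\qquad d\eta=dp/m\,,\qquad\nu+\eta=\log|m|\,,$$
and regard them as functions on $M$. By \eqref{e:cons}, $\dot\nu=-\Theta$ and $X\eta=-a^\flat(X)$.

The fluid $(\psi_s^{-2}g,\psi_su)$ has expansion $\psi_s\Theta-3\dot\psi_s$, and its acceleration one-form equals $a^\flat-d\log\psi_s$ on $\Hor$. Pulling back the two equations by $\Phi_s$ and subtracting the original ones, we obtain
$$u\bigl(\nu\circ\Phi_s-\nu-3\log\psi_s\bigr)=0\,,\qquad X\bigl(\eta\circ\Phi_s-\eta-\log\psi_s\bigr)=0\,.$$
So $uX$ annihilates both functions in brackets. By \eqref{e:ms}, their sum is $\log\chi_s-3\log\psi_s$, where $\chi_s=\psi_s+2\beta_s/m>0$. Multiplying $uX(\log\chi_s-3\log\psi_s)=0$ by $\chi_s^2\psi_s^2$ gives the lemma.
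\end{proof}

Let $\Omega$ be the open set on which $W\neq0$ and $d\phi\neq0$.

\begin{lem}\label{lem:span}
Every non-empty open subset of $\Omega$ contains a non-empty open set $U$ on which $D\phi\neq0$ and on which, for some $\varepsilon>0$, the functions $\psi_s$, $|s|<\varepsilon$, span the same space as $1$ and $\phi$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:shearfree}, $\sigma$ vanishes identically on no open subset of $\Omega$. Neither does $D\phi$, since otherwise \eqref{e:XY} would give $\sigma=0$ there. Choose a connected open set $U$ on which $\sigma$ and $D\phi$ are nowhere zero and the $\psi_s$, $|s|<\varepsilon$, are defined. We shall shrink $U$ when necessary.

Let $\Sp$ be the span of the $\psi_s|_U$, and put $\Delta_x=\{d\psi_x\mid\psi\in\Sp\}$. By \eqref{e:flow}, $d\phi_x\in\Delta_x$. The dimension of $\Delta_x$ is lower semicontinuous, so we may assume it constant.

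\emph{Suppose that} $\dim\Delta_x=1$. We may assume that $\psi_s=f_s(\phi)$ for functions $f_s$ of one variable. Then
$$\nabla d\psi_s=f_s'\,\nabla d\phi+f_s''\,d\phi\otimes d\phi\,.$$
Hence $f_s''\,D\phi\otimes D\phi$ is a multiple of the metric of $\Hor$, and so $f_s''=0$. This gives the assertion.

\emph{Suppose that} $\dim\Delta_x\geq2$. We shall derive a contradiction in three steps.

\emph{Step 1: the structure at a point $x$.} Since $\sigma\neq0$, equation \eqref{e:W2} shows that $\beta(x)$ is a linear function of $d\psi_x$. So some $\psi^*\in\Sp$ has $d\psi^*_x\neq0$ and $\beta(x)=0$. By Lemma \ref{lem:weight}, $Q$ has weight $j\in\{0,\pm2\}$ with respect to $e=D\psi^*/|D\psi^*|$. For any $\psi\in\Sp$, write $v=ce+w$ with $w$ orthogonal to $e$. Then \eqref{e:W2} becomes
\begin{equation}\label{e:pert}
(2\dot\psi+jc)\,Q+i[J_w,Q]=2\beta\sigma\,.
\end{equation}

Let $j=\pm2$. If $w\neq0$, then $w\times n$ is a non-zero multiple of $e$, so $[J_w,Q]$ is non-zero of weight $j/2$. The left side of \eqref{e:pert} has components of weights $j$ and $j/2$ only, while the right side is real. So both components vanish. Thus $w=0$ and $2\dot\psi=-jc$ for every $\psi\in\Sp$, contrary to $\dim\Delta_x\geq2$.

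Hence $j=0$, so $\dot\psi^*=0$ at $x$, and $E$ and $H$ are multiples of the invertible tensor $3\,e\otimes e-\Id$. Equation \eqref{e:W1} for $\psi^*$ gives $HJ_e=0$, so $H=0$. The imaginary part of \eqref{e:pert} is now $[J_w,E]=0$, which forces $w=0$. Thus $\Delta_x$ is spanned by $u^\flat$ and $e^\flat$, and $\dot\psi E=\beta\sigma$ for all $\psi\in\Sp$. It follows that
\begin{equation}\label{e:typeD}
\sigma=\sigma_0(3\,e\otimes e-\Id)\,,\qquad\beta=\lambda\dot\psi\quad(\psi\in\Sp)\,,
\end{equation}
where $\sigma_0\neq0$, and $\lambda\neq0$ is defined by $E=\lambda\sigma$. As $e$ is a simple eigenvector of $\sigma$, we may take $e$, $\sigma_0$ and $\lambda$ to be smooth on $U$.

\emph{Step 2: $\dim\Sp=3$.} Let $Y$ be a unit horizontal field orthogonal to $e$. Then $Y\psi=0$ for $\psi\in\Sp$, so \eqref{e:XY} gives
\begin{equation}\label{e:alpha}
\alpha=-\dot\psi\,K(Y,Y)-g(\nabla_YY,v)\,.
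\end{equation}
By \eqref{e:adm}, \eqref{e:typeD} and \eqref{e:alpha}, $\nabla d\psi$ is a linear function of $d\psi$ with smooth coefficients. So an element of $\Sp$ is determined by its one-jet at any point. Since $1\in\Sp$, for each $x\in U$ the map $\psi\mapsto(\psi,\dot\psi,e\psi)(x)$ is an isomorphism of $\Sp$ onto $\mathbb{R}^3$. Furthermore, at a point where $e\psi=0$ we have $v=0$, so \eqref{e:XY} and \eqref{e:alpha} give
\begin{equation}\label{e:ee}
e(e\psi)=\dot\psi\,\bigl(K(e,e)-K(Y,Y)\bigr)=3\sigma_0\dot\psi\,.
\end{equation}

\emph{Step 3: the orbit of the flow.} By \eqref{e:flow}, the operator $L\psi=\xi(\psi)-\phi\psi$ preserves the finite-dimensional space $\Sp$, and $\psi_s=\exp(sL)1$. So the arc $s\mapsto[\psi_s]$ is real-analytic, and its Zariski closure $\Gamma$ in the complex projective plane $\mathbb{P}(\Sp\otimes\mathbb{C})$ is irreducible. It is not contained in a line, because the $\psi_s$ span $\Sp$.

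Given $x\in U$, choose a basic $X$ with $X_x=e_x$. By Lemma \ref{lem:quartic}, the quartic $F_X(\cdot)(x)$ vanishes on $\Gamma$. By \eqref{e:zero} and \eqref{e:typeD}, its restriction to the line $\{\psi(x)=0\}$ is a non-zero multiple of $\dot\psi(x)^3\,e\psi(x)$. In particular this quartic is non-zero, so $\Gamma$ is a curve. Moreover, if $[\psi]\in\Gamma$, then $\dot\psi\,e\psi$ vanishes at every zero of $\psi$. In view of Step 2, Proposition \ref{prop:curve} of the Appendix shows that $\Gamma$ is a line. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:baro}]
On the interior of $\{W=0\}$, case (i) holds by Proposition \ref{prop:flat}. Since $\xi$ is proper, the union of this set with $\Omega$ is dense. We shall prove that (ii) holds near each point of $\Omega$. From now on $\alpha$, $\beta$ and $q$ refer to $\phi$.

Let $U$ be as in Lemma \ref{lem:span}. For $x\in U$ and $X$ basic, $F_X(\cdot)(x)$ restricts to a binary quartic on the span of $1$ and $\phi$. It vanishes at the infinitely many points $[\psi_s]$, so it vanishes identically. Apply it to $\phi-\phi(x)$, with $X_x=D\phi$. By \eqref{e:zero}, we get $\beta\dot\phi=0$ on $U$.

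If $\dot\phi$ were non-zero somewhere in $U$, then $\beta$ would vanish near that point, contrary to Lemma \ref{lem:special}\,(i). So $\dot\phi=0$ on $U$, and Lemma \ref{lem:special}\,(ii) gives $\beta=0$. The union of the sets $U$ is dense in $\Omega$. Therefore
$$\dot\phi=0\,,\qquad\nabla d\phi=\alpha\,g\qquad\text{on }\Omega\,.$$
In particular, $\grad\phi$ is spacelike and $q>0$.

A metric with a non-zero spacelike conformal gradient field is locally a warped product \cite{Bri}: we have $g=dr^2+\rho(r)^2\gamma$ with $\grad\phi=\rho\,\partial_r$. The Ricci tensor of such a metric is
\begin{equation}\label{e:warp}
\Ric=-3\rho^{-1}\rho''\,dr^2+\Ric^\gamma-(\rho\rho''+2\rho'^2)\,\gamma\,.
\end{equation}
As $\dot\phi=0$, the field $V=\rho u$ is tangent to the hypersurfaces $r=\text{constant}$. Comparing \eqref{e:warp} with \eqref{e:Ric}, we find
$$\mu-p=-6\rho^{-1}\rho''\,,\qquad\Ric^\gamma=2(\rho'^2-\rho\rho'')\,\gamma+m\rho^2\,V^\flat\otimes V^\flat\,,$$
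where $V^\flat=\gamma(V,\cdot)$. Since $m\neq0$, the tensor $\Ric^\gamma$ has a double eigenvalue and a simple one, with eigenvector $V$ for the latter. It does not depend on $r$. Hence neither do $V$, $m_0=m\rho^2$ and $k=\rho'^2-\rho\rho''$. In particular $k$ is constant, and differentiating it gives $(\rho''/\rho)'=0$. So $\rho''=-\kappa\rho$ for a constant $\kappa$, and $\mu-p=6\kappa$.

By \eqref{e:conf}, $\Lie_\xi\Ric=-2\nabla d\phi-(\Box\phi)g=-6\alpha g$. By \eqref{e:Ric}, the restriction of $\Lie_\xi\Ric$ to $\Hor$ is $6\kappa\phi\,g$. Thus $\alpha=-\kappa\phi$.

Suppose that $\kappa=0$, so that $\nabla d\phi=0$. Any conformal vector field satisfies
$$\nabla d(\xi\phi)=\Lie_\xi(\nabla d\phi)+2\,d\phi\otimes d\phi-q\,g\,.$$
Hence $\xi\phi-\phi^2$ has Hessian $-qg\neq0$. But on a set $U$ as in Lemma \ref{lem:span}, equation \eqref{e:flow} shows that $\psi\mapsto\xi\psi-\phi\psi$ preserves the span of $1$ and $\phi$. So $\xi\phi-\phi^2$ lies in this span and has zero Hessian, a contradiction.

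Therefore $\kappa\neq0$. The conformal vector field $\rho\,\partial_r$ has factor $\alpha=-\kappa\phi$, so $\xi+\kappa^{-1}\rho\,\partial_r$ is Killing. This proves (ii).
\end{proof}

\begin{rem}
Neither hypothesis on the fluid can be dropped from Theorem \ref{thm:baro}. Fluids of type 2 with $f$ non-constant show that an equation of state is needed. Static solutions of a familiar kind show that expansion is needed. For example,
$$g=(\cosh z)^{-2}\bigl(-e^{2\sqrt2\,z}dt^2+dx^2+dy^2+dz^2\bigr)\,,\qquad z<0\,,$$
is a barotropic perfect fluid with $u$ parallel to $\partial_t$ and
$$\mu=2-\sinh^2z\,,\qquad p=3\sinh^2z-2\sqrt2\,\sinh z\cosh z\,.$$
The field $\partial_z-\sqrt2\,t\,\partial_t$ is conformal and inheriting, with factor $-\tanh z$.
\end{rem}

\appendix

\section{A remark on plane curves}

Let $\Sp$ be a three-dimensional real vector space of functions on a manifold $U$, and let $u$ and $e$ be vector fields on $U$. Assume that, for every $x\in U$,

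(a) the map $\psi\mapsto(\psi,u\psi,e\psi)(x)$ is an isomorphism of $\Sp$ onto $\mathbb{R}^3$;

(b) if $\psi\in\Sp$ is non-zero and $\psi(x)=e\psi(x)=0$, then $e(e\psi)(x)\neq0$.

\begin{prop}\label{prop:curve}
Let $\Gamma\subset\mathbb{P}(\Sp\otimes\mathbb{C})$ be an irreducible algebraic curve. Suppose that, whenever $[\psi]\in\Gamma$, the product $(u\psi)(e\psi)$ vanishes at every zero of $\psi$. Then $\Gamma$ is a line.
\end{prop}
\begin{proof}
Let $\ell_x$ be the line $\{\psi(x)=0\}$. Let $A_x$ and $B_x$ be the points of $\ell_x$ given by $u\psi(x)=0$ and $e\psi(x)=0$, respectively. By hypothesis, $\Gamma\cap\ell_x\subseteq\{A_x,B_x\}$.

By (a), the map $x\mapsto\ell_x$ is a submersion into the real dual plane. The lines which are tangent to $\Gamma$, or pass through one of its singular points, lie in a proper algebraic subset of the complex dual plane. The real points of such a subset are nowhere dense in the real dual plane. So, after shrinking $U$, each $\ell_x$ meets $\Gamma$ transversally in $\deg\Gamma$ distinct smooth points.

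Suppose that $\deg\Gamma\geq2$. Then $B_x\in\Gamma$ for all $x\in U$. Write $B_x=[\psi^x]$, where $\psi^x\in\Sp$ is defined by
$$\psi^x(x)=0\,,\qquad(e\psi^x)(x)=0\,,\qquad(u\psi^x)(x)=1\,.$$
Fix $x$, and let $\zeta\in\Sp$ be the derivative of $y\mapsto\psi^y$ at $x$ in the direction $e$. Differentiating the first two conditions and using (b), we obtain
$$\zeta(x)=0\,,\qquad(e\zeta)(x)=-e(e\psi^x)(x)\neq0\,.$$
So $[\zeta]$ is a point of $\ell_x$ different from $B_x$. As $y\mapsto B_y$ takes its values in $\Gamma$, the tangent line to $\Gamma$ at $B_x$ is the line through $[\psi^x]$ and $[\zeta]$. This line is $\ell_x$, which contradicts transversality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas} B.A.~Bassett, General relativity is rigid, preprint, arXiv:2612.17592.

\bibitem{Bri} H.W.~Brinkmann, Einstein spaces which are mapped conformally on each other, \emph{Math. Ann.} {\bf 94} (1925), 119.

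\bibitem{CCS} J.~Carot, A.A.~Coley and A.M.~Sintes, Space-times admitting a three-dimensional conformal group, arXiv:gr-qc/0005070.

\bibitem{CB} C.A.~Clarkson and R.K.~Barrett, Does the isotropy of the CMB imply a homogeneous universe? Some generalised EGS theorems, \emph{Class. Quantum Grav.} {\bf 16} (1999), 3781; arXiv:gr-qc/9906097.

\bibitem{CCOSB} C.A.~Clarkson, A.A.~Coley, E.S.D.~O'Neill, R.A.~Sussman and R.K.~Barrett, Inhomogeneous cosmologies, the Copernican principle and the cosmic microwave background: more on the EGS theorem, arXiv:gr-qc/0302068.

\bibitem{Col} A.A.~Coley, Fluid spacetimes admitting a conformal Killing vector parallel to the velocity vector, \emph{Class. Quantum Grav.} {\bf 8} (1991), 955.

\bibitem{CC} A.A.~Coley and S.R.~Czapor, Plane symmetric spacetimes admitting inheriting conformal Killing vector fields, \emph{Class. Quantum Grav.} {\bf 9} (1992), 1787.

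\bibitem{CT1} A.A.~Coley and B.O.J.~Tupper, Spacetimes admitting inheriting conformal Killing vector fields, \emph{Class. Quantum Grav.} {\bf 7} (1990), 1961.

\bibitem{CT2} A.A.~Coley and B.O.J.~Tupper, Spherically symmetric spacetimes admitting inheriting conformal Killing vector fields, \emph{Class. Quantum Grav.} {\bf 7} (1990), 2195.

\bibitem{EGS} J.~Ehlers, P.~Geren and R.K.~Sachs, Isotropic solutions of the Einstein--Liouville equations, \emph{J. Math. Phys.} {\bf 9} (1968), 1344.

\bibitem{FMP} J.J.~Ferrando, J.A.~Morales and M.~Portilla, Inhomogeneous space-times admitting isotropic radiation: vorticity-free case, \emph{Phys. Rev. D} {\bf 46} (1992), 578.

\bibitem{HP} W.~Hasse and V.~Perlick, Geometrical and kinematical characterization of parallax-free world models, \emph{J. Math. Phys.} {\bf 29} (1988), 2064.

\bibitem{MW} M.~Mars and T.~Wolf, $G_2$ perfect-fluid cosmologies with a proper conformal Killing vector, arXiv:gr-qc/0202060.

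\bibitem{MFS} S.~Mengual, J.J.~Ferrando and J.A.~S\'aez, Thermodynamics of the universes admitting isotropic radiation, arXiv:2409.01852.

\bibitem{PW} R.~Pantilie and J.C.~Wood, Harmonic morphisms with one-dimensional fibres on Einstein manifolds, \emph{Trans. Amer. Math. Soc.} {\bf 354} (2002), 4229.

\bibitem{Exact} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact solutions of Einstein's field equations}, 2nd ed., Cambridge University Press, 2003.

\bibitem{VdB1} N.~Van den Bergh, Conformally Ricci-flat perfect fluids, \emph{J. Math. Phys.} {\bf 27} (1986), 1076.

\bibitem{VdB2} N.~Van den Bergh, Shearfree and conformally Ricci-flat perfect fluids, \emph{Lett. Math. Phys.} {\bf 11} (1986), 141.

\end{thebibliography}

\end{document}
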